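# A short proof of the Shah–Spallone divisibility theorem for GL(n,q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a prime power $q$, an integer $d$ coprime to $q$, and an invertible matrix $g$ over $\mathbb F_q$. Shah and Spallone proved that $d$ divides $\chi(g)$ for almost all irreducible characters $\chi$ of $\mathrm{GL}(n,q)$ as $n\to\infty$. We prove this by counting orbits on a group of block unitriangular matrices. The proof uses no formula for character degrees and treats all $d$ at once. It also shows that only $e^{O(\sqrt n)}$ of the roughly $q^n$ characters are exceptions.

## 1. Introduction

Write $G_n=\mathrm{GL}(n,q)$, and let $\operatorname{Irr}(G_n)$ be its set of irreducible complex characters. For $a\le n$, regard $G_a$ as a subgroup of $G_n$ via $g\mapsto\operatorname{diag}(g,I_{n-a})$. A positive integer $d$ *divides* $\chi(g)$ if $\chi(g)/d$ is an algebraic integer.

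**Theorem** (Shah–Spallone [SS, Theorem 1.1]). *Fix $q$, a positive integer $d$ coprime to $q$, and $g\in G_{n_0}$. Then*
$$\lim_{n\to\infty}\frac{\#\{\chi\in\operatorname{Irr}(G_n): d\mid\chi(g)\}}{|\operatorname{Irr}(G_n)|}=1 .$$

### Previous work

The only earlier proof I know is the original one, which states no rate of convergence. It passes from character values to character degrees using central characters and valuations in number fields. It then estimates Green's degree formula one prime at a time by lifting the exponent. The prime $2$ and the odd primes are treated separately, and the odd primes require cores and quotients of partitions. Finally it invokes the theorem of Ganguly, Prasad and Spallone [GPS] on the divisibility of character degrees of symmetric groups.

Ray [R, §3] adapted that method in 2026 to orthogonal characters, for $q$ odd and $d$ a power of $2$. Gallagher, Larsen and Miller [GLM] had shown earlier that $\chi(g)=0$ for almost all pairs $(\chi,g)$, a result that does not apply to a fixed $g$.

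### What is new

The main contribution is a simpler proof. It uses none of the tools just listed, replacing them with one elementary lemma. From Green's theory it needs only the labelling of the irreducible characters, recalled in Section 2. It gives the following stronger statement.

**Theorem A.** *Fix $q$, $n_0$, and $d$ coprime to $q$. As $n\to\infty$, all but $e^{O(\sqrt n)}$ characters $\chi\in\operatorname{Irr}(G_n)$ satisfy $d\mid\chi(g)$ for every $g\in G_{n_0}$.*

Theorem A implies the Shah–Spallone theorem. Indeed, the companion matrices of the monic polynomials of degree $n$ with nonzero constant term are pairwise nonconjugate, so
$$|\operatorname{Irr}(G_n)|\ \ge\ q^n-q^{n-1}\ \ge\ q^n/2. \tag{1}$$

The same lemma also allows $q$ and $g$ to vary with $n$. All that matters is that the identity block appended to $g$ is large.

**Theorem B.** *For each positive integer $d$ there is a constant $C_d$ with the following property. For every prime power $q$ coprime to $d$ and all integers $0\le m<n$, the proportion of $\chi\in\operatorname{Irr}(G_n)$ such that $d\nmid\chi(g)$ for some $g\in G_{n-m}$ is at most $C_d\,(2/3)^m$.*

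Theorem A is proved in Section 3. Section 4, which is not needed for the Shah–Spallone theorem, proves Theorem B and recovers Ray's divisibility theorem.

Obtaining congruences from free actions is a classical device. It is also known that characters of degree prime to a given prime lie in very few Harish-Chandra series; see Malle [M] and Malle–Späth [MS]. Our lemma is an elementary statement of this kind for character values and composite moduli. We use no results from those papers.

## 2. Standard background

**Parabolic induction.** Let $n=a_0+\dots+a_k$ with all $a_i\ge1$. Let $P\le G_n$ be the group of block upper triangular matrices with these block sizes. Let $U\trianglelefteq P$ consist of those whose diagonal blocks are identity matrices, so that $P/U\cong G_{a_0}\times\dots\times G_{a_k}$.

Given characters $\sigma_i$ of $G_{a_i}$, view $\sigma_0\times\dots\times\sigma_k$ as a character of $P$ and induce it to $G_n$. The result is written $\sigma_0\circ\dots\circ\sigma_k$. This product is multilinear and associative.

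A character $\rho\in\operatorname{Irr}(G_s)$ is *cuspidal*, of *size* $s(\rho)=s$, if it is not a constituent of a product with two or more factors. By induction on $n$, every $\chi\in\operatorname{Irr}(G_n)$ is a constituent of a product of cuspidal characters whose sizes add up to $n$.

**Green's labelling** ([G]; for this formulation see [Z, §9]). A *label of weight $n$* is a function $\mu$ from cuspidal characters to partitions such that $\sum_\rho s(\rho)|\mu(\rho)|=n$.

> There is a bijection $\mu\mapsto\chi_\mu$ from the labels of weight $n$ onto $\operatorname{Irr}(G_n)$ such that $\chi_\mu$ is a constituent of a product of cuspidal characters if and only if each $\rho$ occurs in that product exactly $|\mu(\rho)|$ times.

This is the parametrization used in [SS], where the cuspidal characters of size $s$ are indexed by irreducible polynomials of degree $s$.

**Partitions.** The partition function satisfies the classical bound
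$$p(0)+p(1)+\dots+p(n)\le e^{3\sqrt n}\qquad(n\ge1). \tag{2}$$
For completeness we recall the usual proof. Put $F(y)=\sum_m p(m)y^m=\prod_{i\ge1}(1-y^i)^{-1}$ for $0<y<1$. Since $1-y^r\ge r y^{r-1}(1-y)$,
$$\log F(y)=\sum_{r\ge1}\frac{y^r}{r(1-y^r)}\le\frac{y}{1-y}\sum_{r\ge1}\frac1{r^2}\le\frac{2y}{1-y}. \tag{3}$$
The left side of (2) is at most $y^{-n}F(y)$, and taking $y=\sqrt n/(1+\sqrt n)$ gives (2).

## 3. The proof

**Lemma.** *Let $n=a+kt$ with $a,t\ge1$ and $k\ge0$, and let $\chi\in\operatorname{Irr}(G_n)$. Then at least one of the following holds.*

1. *$\chi$ is a constituent of $\sigma_0\circ\sigma_1\circ\dots\circ\sigma_k$ for some $\sigma_0\in\operatorname{Irr}(G_a)$ and $\sigma_1,\dots,\sigma_k\in\operatorname{Irr}(G_t)$.*
2. *$q^t-1$ divides $\chi(g)$ for every $g\in G_a$.*

*Proof.* Take $P$ and $U$ with block sizes $a,t,\dots,t$, and number the blocks $0,1,\dots,k$. Let $V$ be a representation affording $\chi$. The space $V^U$ of $U$-fixed vectors is a representation of $P/U$. If it is nonzero, it has an irreducible constituent $\sigma_0\times\dots\times\sigma_k$, and Frobenius reciprocity gives the first alternative.

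Suppose instead that $V^U=0$, and let $g\in G_a$. The operator $\sum_{u\in U}u$ maps $V$ into $V^U$, so it is zero. Multiplying by $g$ and taking the trace gives
$$\chi(g)=-\sum_{u\in U,\ u\ne I}\chi(gu). \tag{4}$$
We will split this sum into groups of $q^t-1$ equal terms.

Partition $U\setminus\{I\}$ into sets $U_1,\dots,U_k$, where $u\in U_j$ if the first nonzero block column of $u-I$ is column $j$. Identify $\mathbb F_q^t$ with $\mathbb F_{q^t}$, so that multiplication embeds $\mathbb F_{q^t}$ as a field of $t\times t$ matrices over $\mathbb F_q$.

Fix $j\ge1$. For $z\in\mathbb F_{q^t}^\times$, let $D_z$ be the block diagonal matrix with $z$ in block $j$ and identity blocks elsewhere. The conjugation $u\mapsto D_z^{-1}uD_z$ changes the blocks of $u\in U$ by
$$u_{ij}\mapsto u_{ij}z\quad(i<j),\qquad u_{jl}\mapsto z^{-1}u_{jl}\quad(l>j),$$
and leaves the other blocks alone. It therefore defines an action of $\mathbb F_{q^t}^\times$ on $U_j$.

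This action is free. Each $u\in U_j$ has a block $u_{ij}\ne0$ with $i<j$. If $z\ne1$, then $z-1$ is invertible, so $u_{ij}z\ne u_{ij}$. Thus every orbit has exactly $q^t-1$ elements.

Since $D_z$ commutes with $g$, the algebraic integer $\chi(gu)$ is constant on each orbit. By (4), $q^t-1$ divides $\chi(g)$. ∎

**Proof of Theorem A.** Since $d$ is coprime to $q$, we can fix a positive integer $t\ge n_0$ with $d\mid q^t-1$. Let $c$ be the number of cuspidal characters of size less than $2t$. It is finite and does not depend on $n$.

For $n\ge t$, write $n=a+kt$ with $t\le a<2t$. Suppose that $d\nmid\chi_\mu(g)$ for some $g\in G_{n_0}\le G_a$. By the Lemma, $\chi_\mu$ is a constituent of a product of irreducible characters of $G_a$ and $G_t$. Hence it is a constituent of a product of cuspidal characters of size less than $2t$.

So $\mu(\rho)$ is empty unless $\rho$ is one of these $c$ characters, and $\mu$ is determined by $c$ partitions, each of size at most $n$. By (2), there are at most $e^{3c\sqrt n}$ such labels. ∎

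By (1), the proportion of exceptions is at most $2e^{3c\sqrt n}q^{-n}$, which tends to $0$. This completes the proof of the Shah–Spallone theorem.

## 4. Further consequences

### Uniformity in $q$ and $g$

Here we also use the known bound $|\operatorname{Irr}(G_s)|\le q^s$ [FG, Proposition 3.5]. Thus there are at most $q^s$ labels of weight $s$, and at most $q^s$ cuspidal characters of size $s$. As in [GLM], we count labels by splitting them into two parts.

**Proof of Theorem B.** Let $t=\varphi(d)$, where $\varphi$ is Euler's function, so that $d\mid q^t-1$ for every $q$ coprime to $d$. Put $k=\lfloor m/t\rfloor$ and $a=n-kt$, so that $a\ge n-m\ge1$. Call a cuspidal character *small* if its size is at most $t$.

Suppose that $d\nmid\chi_\mu(g)$ for some $g\in G_{n-m}\le G_a$. Then the first alternative of the Lemma holds. Each of $\sigma_1,\dots,\sigma_k$ is a constituent of a product of small cuspidal characters of total size $t$. Hence the restriction of $\mu$ to the small characters has some weight $j\ge kt$. The rest of $\mu$ is a label of weight $n-j$, for which there are at most $q^{n-j}$ choices.

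Let $b_j$ be the number of labels of weight $j$ supported on small characters, and put $x=3/(2q)$. By (1), the proportion of exceptions is at most
$$2\sum_{j\ge kt}b_jq^{-j}\ \le\ 2\,(2/3)^{kt}\sum_{j\ge0}b_jx^j\ =\ 2\,(2/3)^{kt}\prod_{\rho\text{ small}}F\big(x^{s(\rho)}\big).$$
Since $x\le3/4$, inequality (3) gives $\log F(x^s)\le8x^s$ for $s\ge1$. The logarithm of the last product is therefore at most
$$8\sum_{s=1}^t q^sx^s=8\sum_{s=1}^t(3/2)^s\le24\,(3/2)^t .$$
As $kt>m-t$, the theorem holds with $C_d=2\,(3/2)^t\exp\big(24\,(3/2)^t\big)$. ∎

### Real-valued characters

**Corollary.** *Fix $q$, $d$ coprime to $q$, and $g\in G_{n_0}$. Among the real-valued irreducible characters of $G_n$, the proportion satisfying $d\mid\chi(g)$ tends to $1$ as $n\to\infty$.*

*Proof.* The number of real-valued irreducible characters equals the number of conjugacy classes closed under inversion. There are $q^{\lfloor n/2\rfloor}$ monic palindromic polynomials of degree $n$, and the companion matrix of each is conjugate to its inverse. So there are at least $q^{\lfloor n/2\rfloor}$ real-valued irreducible characters. By Theorem A, only $e^{O(\sqrt n)}$ of them are exceptions. ∎

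The real-valued irreducible characters of $G_n$ are exactly the orthogonal ones [P, Theorem 4]. The Corollary therefore contains the divisibility theorem of [R, §3] and extends it to every $q$ and every $d$ coprime to $q$.
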